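\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Lower Bound Theorems for polytopes and strongly regular CW complexes with many vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sharp lower bounds on all face numbers of a $d$-polytope, in terms of its number of vertices, are known for up to $3d-1$ vertices. We prove a bound that holds for any number of vertices and is attained by every product of two simplices. In particular, if $p+q=d+2$, then every $d$-polytope with at least $pq$ vertices has at least
\[\binom{d+2}{k+2}-\binom{p}{k+2}-\binom{q}{k+2}\]
$k$-faces. This gives sharp bounds for vertex numbers as large as $\lfloor (d+2)^2/4\rfloor$. When $2\le p\le q$ and $2\le k\le q-2$, the product is the only minimizer. We also extend Xue's lower bound theorem for strongly regular normal pseudomanifolds from $2d+1$ vertices to $3d-1$ vertices, a range previously known only for polytopes.
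\end{abstract}

\section{Introduction}

How few $k$-faces can a $d$-polytope with $n$ vertices have? For simplicial polytopes the answer is Barnette's Lower Bound Theorem \cite{Bar}. For general polytopes the first answer was conjectured by Gr\"unbaum \cite[Section 10.2]{Gru} and proved by Xue \cite{Xue1}: if $n=d+s\le 2d$, the minimum is
\[\binom{d+1}{k+1}+\binom{d}{k+1}-\binom{d+1-s}{k+1}.\]
In \cite{Xue2}, Xue extended this bound to lattices with the diamond property, and settled the case $n=2d+1$ for strongly regular normal pseudomanifolds. For polytopes that case was also settled by Pineda-Villavicencio and Yost \cite{PY}. Pineda-Villavicencio, Tritama, Wang, and Yost \cite{PTWY} then treated polytopes with $2d+2$ vertices. The widest range so far is due to Pineda-Villavicencio and Wang \cite{PW}. They proved that a $d$-polytope with at least $d+3$ facets and $2d+\ell$ vertices, where $1\le \ell\le d-1$, has at least
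\begin{equation}\label{eq:eta}
\eta_k(2d+\ell,d)=\binom{d+1}{k+1}+2\binom{d}{k+1}-\binom{d-\ell}{k+1}
\end{equation}
$k$-faces for $k\ge1$, and that this is attained. Polytopes with $d+2$ facets are classified and can be handled separately.

For arbitrary $n$, Hinman \cite{Hin} proved that
\[f_k(P)\ge\rho(d,k)f_0(P),\qquad\text{where}\quad \rho(d,k)=\frac12\left[\binom{\lceil d/2\rceil}{k}+\binom{\lfloor d/2\rfloor}{k}\right].\]
This inequality is always strict for $k\ge 2$. Another bound for all $n$ comes from applying Wegner's version of the Kruskal--Katona theorem \cite{Weg} to the dual lattice. It coincides with Gr\"unbaum's bound for $n\le 2d$, but is not sharp in general. For \emph{simple} polytopes, sharp comparisons of face numbers follow from the $g$-theorem; see \cite{Bjo}.

We prove the following results. Terminology is recalled in Section 2.
\begin{itemize}
\item Every $d$-polytope $P$ satisfies $f_k(P)\ge\Psi^d_k(f_0(P))$, where $\Psi^d_k$ is the concave piecewise linear function that interpolates the face numbers of the products of two simplices and whose last slope is $\rho(d,k)$; see Theorem \ref{thm:main}. This strengthens Hinman's inequality. It also shows that, for $p+q=d+2$,
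\begin{equation}\label{eq:product}
f_0(P)\ge pq\quad\Longrightarrow\quad f_k(P)\ge f_k(\Delta^{p-1}\times\Delta^{q-1})\ \text{ for all }k.
\end{equation}
The case $p=2$ is Gr\"unbaum's bound for $2d$ vertices. The cases $4\le p\le q$ give the exact minima for $4d-8,\ 5d-15,\dots,\lfloor(d+2)^2/4\rfloor$ vertices. For $d\ge 8$, all of these lie beyond the range of \cite{PW}.
\item If $2\le p\le q$ and equality holds in \eqref{eq:product} for one $k$ with $2\le k\le q-2$, then $P$ is combinatorially equivalent to $\Delta^{p-1}\times\Delta^{q-1}$; see Theorem \ref{thm:equality}.
\item The bound \eqref{eq:eta} holds for all strongly regular normal $(d-1)$-pseudomanifolds with at least $2d+\ell$ vertices and at least $d+3$ facets; see Theorem \ref{thm:pm}. The case $\ell=1$ is \cite[Theorem 5.1]{Xue2}, and the case of polytopes is the inequality of \cite{PW}. Our proof uses neither result.
\end{itemize}

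As in \cite{Xue1,Xue2}, we count the faces that meet a given set of vertices, splitting the set along a facet. The same kind of splitting underlies Wegner's theorem. For polytopes we use two more tools. One is a lemma of Hinman, which we apply to a carefully weighted pair of opposite vertex orders. The other is a double count in the spirit of Keevash's proof of the Lov\'asz form of the Kruskal--Katona theorem \cite{Kee}, which we adapt to nonsimple polytopes by means of greedy bases.

\section{Basics on polytopes and strongly regular CW complexes}

We follow \cite{Gru} and \cite{Xue2}. A regular CW complex is {\bf strongly regular} if any two faces intersect in a face, possibly empty. It is a {\bf $(d-1)$-pseudomanifold} if it is pure of dimension $d-1$ and each {\bf ridge}, that is, each $(d-2)$-face, lies in exactly two facets. Such a complex $P$ is {\bf normal} if it is connected and $H_{d-1}(P)$ and all $H_{d-1}(P,P-x)$ are one-dimensional over $\mathbb Z/2\mathbb Z$. In that case the graph of $P$ is connected. So is its dual graph, since each component of the dual graph carries a $(d-1)$-cycle.

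In Sections 2 and 3, $P$ is a strongly regular normal $(d-1)$-pseudomanifold, and $P$ itself is counted as a face of dimension $d$. A $d$-polytope is an example, and every face of $P$ is an object of the same kind. The faces form a graded lattice in which each interval of rank two has four elements (the {\bf diamond property}). We write $f_k(P)$ for the number of $k$-faces and $\Delta^d$ for the $d$-simplex. We will use the following known facts.

\begin{proposition}[{\cite[Propositions 3.2--3.5 and Theorem 3.10]{Xue2}, \cite[Section 6.1]{Gru}}]\label{prop:known}\
\begin{itemize}
\item[(i)] Each vertex lies in at least $\binom dk$ $k$-faces. A vertex that lies in more than $d$ facets lies in at least $\binom dk+\binom{d-2}{k-1}$ $k$-faces.
\item[(ii)] If $P$ is not a simplex, then $P$ has at least $d+2$ facets, and some facet misses at least two vertices.
\item[(iii)] If $P$ has exactly $d+2$ facets, then it is combinatorially equivalent to an $e$-fold pyramid over $\Delta^{p-1}\times\Delta^{q-1}$, where $e\ge0$, $2\le p\le q$, and $p+q+e=d+2$.
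\end{itemize}
\end{proposition}

The diamond property has two standard consequences. First, \emph{if a vertex $v$ is not in a face $G$, then some facet contains $G$ but not $v$.} Indeed, consider a maximal face containing $G$ and missing $v$. If it were not a facet, it would be the intersection of two larger faces, both containing $v$.

Dually, \emph{every face $G$ of a facet $F$ is covered by a face $G'\not\subseteq F$.} We call $G'$ a {\bf lift} of $G$. Since $G'\cap F=G$, distinct faces have distinct lifts. Note also that every face is the join of its vertices.

For a set $S$ of vertices, let $N_k(S)$ be the number of $k$-faces of $P$ that meet $S$. If $S$ lies in a face $F$, let $N^F_k(S)$ count only the faces of $F$. Part (i) of the next lemma is Xue's counting principle \cite[Proposition 3.5]{Xue2}.

\begin{lemma}\label{lem:count}
Let $k\ge1$.
\begin{itemize}
\item[(i)] If $v_0,\dots,v_{a-1}$ are distinct vertices, then for each $j<a$ some face of dimension at least $d-j$ contains $v_j$ and none of $v_0,\dots,v_{j-1}$. Hence
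\[N_k(\{v_0,\dots,v_{a-1}\})\ge\sum_{j=0}^{\min(a-1,d)}\binom{d-j}{k}.\]
\item[(ii)] For every facet $F$, $\;N_k(S)\ge N^F_k(S\cap F)+N_k(S\setminus F)$.
\item[(iii)] For every facet $F$, $\;N_k(S)\ge N^F_k(S\cap F)+N^F_{k-1}(S\cap F)+M$, where $M$ is the number of $k$-faces that meet $S$ and are disjoint from $F$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), start with $P$. While the current face contains some $v_i$ with $i<j$, pass to one of its facets that contains $v_j$ but not $v_i$. Then apply Proposition \ref{prop:known}(i) inside the resulting face. In (ii) the two families of faces are disjoint. In (iii) the middle term counts lifts.
\end{proof}

\begin{lemma}\label{lem:conn}
The vertices outside a proper face of $P$ induce a connected graph.
\end{lemma}

\begin{proof}
We induct on $d$; the cases $d\le2$ are clear. Each vertex of a facet has a neighbor outside that facet, so we may assume that the proper face is a facet $F$. By induction, the vertices outside $F$ of any other facet induce a nonempty connected graph. Two facets other than $F$ that share a ridge also share a vertex outside $F$. It thus suffices to show that deleting $F$ leaves the dual graph connected.

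Suppose two ridges in $F$ share a $(d-3)$-face. Walking around that face joins the two corresponding neighbors of $F$ by a path avoiding $F$. Since the dual graph of $F$ is connected, all neighbors of $F$ lie in one component, and the claim follows.
\end{proof}

\section{Pseudomanifolds with at least $d+3$ facets}

The goal of this section is the following theorem. The bound is sharp, since it is attained by polytopes \cite{PW}.

\begin{theorem}\label{thm:pm}
Let $d\ge2$ and $1\le\ell\le d-1$. If a strongly regular normal $(d-1)$-pseudomanifold $P$ has at least $2d+\ell$ vertices and at least $d+3$ facets, then $f_k(P)\ge\eta_k(2d+\ell,d)$ for all $k\ge1$.
\end{theorem}

The following notation lets us treat all $k$ at once. Call $(h_0,\dots,h_{d-1})$ a {\bf profile} of a vertex set $S$ if
\[N_k(S)\ge\sum_{i=0}^{d-1}h_i\binom{d-1-i}{k-1}\qquad\text{for all }k\ge1.\]
A profile of $P$ means a profile of its whole vertex set. Lowering entries of a profile gives another profile. Since $\binom xk=\sum_{i\ge d-x}\binom{d-1-i}{k-1}$, a sum of terms $\binom xk$ with $0\le x\le d$ corresponds to the sequence in which $h_i$ is the number of terms with $x\ge d-i$. In particular, $\eta_k(2d+\ell,d)$ corresponds to $h_i=2i+1+\min(i,\ell)$.

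Let $h'$ be a profile of $S\cap F$ in a facet $F$, with $h'_{-1}=0$, and let $h''$ be a profile of $S\setminus F$. Lemma \ref{lem:count} gives three rules:
\begin{align}
&\text{any set of $a$ vertices has profile }\min(a,i+1);\label{r1}\\
&S\text{ has profile }h''_i+h'_{i-1};\label{r2}\\
&S\text{ has profile }(h'_0,\dots,h'_{d-2},\ |S\cap F|+M),\label{r3}
\end{align}
where $M$ is the number of edges that meet $S$ and are disjoint from $F$. The next two lemmas improve on \eqref{r1}. We write $x_+=\max(x,0)$.

\begin{lemma}\label{lem:two}
A proper subset $A$ of the vertices, of size $a$, has profile $\min(a,i+1)+\min(i,(a-d)_+)$.
\end{lemma}

\begin{proof}
We induct on $a$. By \eqref{r1} we may assume $a>d$. Choose an edge $vw$ with $v\in A$ and $w\notin A$. Each point of $A\setminus\{v\}$ is missed by some facet containing $vw$. If each of these facets missed only one point of $A$, intersecting them successively would give a chain of $a$ faces containing $vw$, forcing $a\le d$. Hence some facet $F\supseteq vw$ contains $a'\ge1$ points of $A$ and misses $a''\ge2$ of them.

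Since $w\in F$, induction applies to both parts. By \eqref{r2}, $A$ has a profile with $h_0=1$ and
\[h_i=\min(a'',i+1)+\min(i,(a''-d)_+)+\min(a',i)+\min(i-1,(a'-d+1)_+)\qquad(i\ge1).\]
We need $h_i\ge i+1+\min(i,a-d)$.
\begin{itemize}
\item If $a''\ge d$, the first three terms suffice.
\item If $a'\ge d-1$, then $h_i\ge i+1+\min(a''-1,i)+\min(i-1,a'-d+1)$, which suffices since $a''\ge2$.
\item Otherwise $a'$ and $a''$ both exceed $a-d$. As $i+1\le d$, the first and third terms suffice.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:extra}
A set $A$ of $a\ge2$ vertices that meets at least $d+2$ facets has a profile with $h_0=1$ and $h_i=\min(a,i+2)$ for $i\ge1$.
\end{lemma}

\begin{proof}
We induct on $a$. The case $a=2$ is \eqref{r1}, so let $a\ge3$. If some facet contains $a'\ge1$ points of $A$ and misses $a''\ge2$, then \eqref{r1} and \eqref{r2} give the profile $\min(a'',i+1)+\min(a',i)$, which suffices. So assume that every facet meeting $A$ misses at most one point of $A$. Fix $v\in A$ and put $A'=A\setminus\{v\}$. Some facet $F$ meets $A$ and misses $v$, and therefore contains $A'$.

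Suppose there is a second such facet $F'$. Choose a facet $R$ of $F'$ containing $F\cap F'$. The lifts inside $F'$ of the $(k-1)$-faces of $R$ that meet $A'$ neither contain $v$ nor lie in $F$. By Lemma \ref{lem:count}(i) there are at least $\sum_{j=0}^{\min(a-2,d-2)}\binom{d-2-j}{k-1}$ of them. They add $1$ to the entries with $1\le i\le a-1$ of the profile $1+\min(a-1,i)$ given by \eqref{r2}, and the claim follows.

Suppose now that $F$ is unique. Then $v$ lies in at least $d+1$ facets, so $\{v\}$ has profile $(1,2,1,\dots,1)$ by Proposition \ref{prop:known}(i). Each facet $G\ne F$ that meets $A$ contains $v$ and some $u\in A'$. Take a facet $R$ of $G$ containing $u$ but not $v$. It lies in a facet of $P$ that misses $v$, and that facet must be $F$. Thus $G\cap F=R$ is a ridge. It follows that $A'$ meets at least $d+1$ facets of $F$, and we finish by induction and \eqref{r2}.
\end{proof}

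\begin{proof}[Proof of Theorem \ref{thm: pm}]\renewcommand{\qedsymbol}{}
\end{proof}
\vspace{-2.2em}
\noindent Write $n=f_0(P)=2d+\ell$, now allowing any $\ell\ge1$. We show by induction on $d$ that $P$ has profile
\begin{equation}\label{eq:goal}
2i+1+\min(i,\ell).
\end{equation}
This is clear for polygons, so let $d\ge3$. Choose a facet $F$ whose complementary vertex set $A$ has size $a\ge2$, and put $b=f_0(F)=n-a$. Every other facet meets $A$, so Lemmas \ref{lem:two} and \ref{lem:extra} both apply to $A$. The entry $i=0$ of \eqref{eq:goal} is automatic, so we take $i\ge1$.

\medskip\noindent{\bf Case 1:} $b\le2d-2$. Put $s=b-d$, so that $a+s=d+\ell$ and $a\ge\ell+2$. Lemma \ref{lem:two}, applied in $F$ to all vertices but one, shows that $F$ has profile $j+1+\min(j,s)$. By \eqref{r2}, it suffices to find a profile $h''$ of $A$ with
\[h''_i+\min(i-1,s)\ge i+1+\min(i,\ell).\]
If $a>d$, take $h''_i=i+1+\min(i,a-d)$. If $a\le d$, then $s\ge\ell$, and we take $h''_i=\min(a,i+2)$. When $a\ge i+2$ the inequality follows from $s\ge\ell$. When $a<i+2$ it follows from $a\ge\ell+2$ and $a+s\ge i+1+\ell$.

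\medskip
From now on $b=2(d-1)+r$ with $r\ge1$, so that $a+r=\ell+2$. Put $\varepsilon=1$ if $F$ has exactly $d+1$ facets, and $\varepsilon=0$ if it has more. We claim that $F$ has the profile
\begin{equation}\label{eq:Fprofile}
h'_0=1,\qquad h'_j=2j+1+\min(j-\varepsilon,r)\quad(1\le j\le d-2).
\end{equation}
For $\varepsilon=0$ this is the inductive hypothesis. For $\varepsilon=1$, put $D=d-1$. Then $F$ is an $e$-fold pyramid over $\Delta^{p-1}\times\Delta^{q-1}$. Since $b>2D$, we have $3\le p\le q$, and hence $d\ge5$. The usual formulas for products and pyramids express $f_k(F)$ as a sum of $b$ terms:
\[f_k(F)=\sum_{x=0}^D\binom xk+\sum_{s=1}^{p-1}\ \sum_{x=e+s}^{D-s}\binom xk .\]
If $j\le D-e-2$, at least $3j$ of these terms have $x\ge D-j$. Otherwise exactly $b-(D-j)\ge2j+1+r$ of them do. This proves \eqref{eq:Fprofile}.

\medskip\noindent{\bf Case 2:} $a\ge3+\varepsilon$. By \eqref{r2} and Lemma \ref{lem:extra}, $P$ has a profile with $h_1=4$ and, for $i\ge2$,
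\[h_i=2i+1+\min(a-2,i)+\min(i-1-\varepsilon,r)\ge2i+1+\min(i,\ell).\]

\medskip\noindent{\bf Case 3:} $a=2$ and $\varepsilon=0$. Here $r=\ell$, and $A$ spans an edge by Lemma \ref{lem:conn}. Now \eqref{r3} gives \eqref{eq:goal}, because its last entry is $b+1=2d-1+\ell$.

\medskip\noindent{\bf Case 4:} $a\le3$ and $\varepsilon=1$. Since $F$ has only $d+1$ neighbors in the dual graph, there is a facet $F'$ such that $W=F\cap F'$ has dimension $w\le d-3$. Put $y=d-1-w$. The facet $F'$ has at least $y$ vertices outside $W$, so $y\in\{2,3\}$.

Let $f(G)=\sum_{k\ge0}f_k(G)t^k$ and $z=1+t$, and compare polynomials in $t$ coefficientwise. If $R$ is a facet of $G$, lifting gives $f(G)\ge zf(R)+1$. Iterating, we get $f(W)\ge1+z+\dots+z^w$ and
\[f(F')-zf(W)\ge(z^y-z)f(W)+1+z+\dots+z^{y-1}\ge 1+z^{w+2}+\dots+z^{d-1}.\]
The lifts of the faces of $F$ not contained in $W$ lie in neither $F$ nor $F'$. Hence
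\begin{align*}
f_k(P)&\ge f_k(F)+\big(f_{k-1}(F)-f_{k-1}(W)\big)+\big(f_k(F')-f_k(W)\big)\\
&\ge f_k(F)+f_{k-1}(F)+\binom{d-1}k .
\end{align*}

For $k=1$ we count more carefully. Each vertex of $F$ has a neighbor in $A$, and each vertex of $W$ has at least $y$ such neighbors. By Lemma \ref{lem:conn}, $A$ spans at least $a-1$ edges. Since $(w+1)(y-1)\ge d-2$, we obtain
\[f_1(P)\ge f_1(F)+b+(d-2)+(a-1).\]
Together these bounds show that $(1,\ h'_1+1,\dots,h'_{d-2}+1,\ n-1)$ is a profile of $P$. As $r\ge\ell-1$, it dominates \eqref{eq:goal}. \qed

\section{Polytopes with any number of vertices}

From now on $P$ is a $d$-polytope in $\mathbb R^d$, and $\delta=\lfloor d/2\rfloor$. For integers $p,q\ge0$ put
\[R_k(p,q)=\sum_{i=0}^{p-1}\sum_{j=0}^{q-1}\binom{i+j}{k}=\binom{p+q}{k+2}-\binom p{k+2}-\binom q{k+2}.\]
When $p,q\ge1$, this is $f_k(\Delta^{p-1}\times\Delta^{q-1})$.

Call the numbers $p(d+2-p)$, for $p=0,\dots,\delta+1$, the {\bf nodes}. Let $\Psi^d_k:[0,\infty)\to\mathbb R$ take the value $R_k(p,d+2-p)$ at each node. Let it be linear between consecutive nodes, with its last segment extended to infinity.

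The slope between the nodes $p$ and $p+1$ is the average of $\binom xk$ over the integers $p\le x\le d-p$. As $\binom xk$ is convex in $x$, the function $\Psi^d_k$ is concave and nondecreasing, and its smallest slope is $\rho(d,k)$.

\begin{theorem}\label{thm:main}
Let $P$ be a $d$-polytope with $d\ge 1$, and let $S$ be any set of its vertices. Then $N_k(S)\ge\Psi^d_k(|S|)$ for all $0\le k\le d$. In particular, $f_k(P)\ge\Psi^d_k(f_0(P))$.
\end{theorem}

\begin{corollary}\label{cor:product}
Let $1\le p\le q$ and $p+q=d+2$. Among all $d$-polytopes with at least $pq$ vertices, $\Delta^{p-1}\times\Delta^{q-1}$ minimizes every face number.
\end{corollary}

We need three lemmas. The first is the dual form of a step in Hinman's proof of \cite[Proposition 3.1]{Hin}. We include a short argument.

\begin{lemma}\label{lem:updown}
Let $c$ be a linear functional and $v$ a vertex of $P$. There are faces $U$ and $D$ containing $v$ such that $c\ge c(v)$ on $U$, $c\le c(v)$ on $D$, and $\dim U+\dim D\ge d$.
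\end{lemma}

\begin{proof}
Let $K$ be the cone of linear functionals whose minimum over $P$ is attained at $v$. It is full-dimensional and contains no line. So the polyhedron $K\cap(K-c)$ is nonempty and has a vertex $y$. Let $U$ and $D$ be the faces of $P$ on which $y$ and $y+c$, respectively, are minimal. Writing $c=(y+c)-y$ gives the two inequalities on $c$.

If $\dim U+\dim D<d$, then some nonzero functional $w$ is constant on $U$ and constant on $D$. Then $y\pm\epsilon w\in K\cap(K-c)$ for small $\epsilon>0$, which is impossible at a vertex.
\end{proof}

In a simple polytope every $k$-face lies in exactly $d-k$ facets. The next lemma recovers the resulting double count for all polytopes, at the price of passing to subsets. This is why Theorem \ref{thm:main} is stated for arbitrary $S$.

\begin{lemma}\label{lem:double}
Let $F_1,\dots,F_m$ be the facets of $P$. There are sets $S_i\subseteq S\cap F_i$ such that
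\[\sum_i|S_i|=d\,|S|\qquad\text{and}\qquad\sum_iN^{F_i}_k(S_i)\le(d-k)N_k(S).\]
\end{lemma}

\begin{proof}
Let $u_i$ be a normal vector of $F_i$. For a nonempty face $G$, let $B(G)$ be the set of indices $i$ such that $G\subseteq F_i$ and $u_i$ is not in the span of $\{u_j: j<i,\ G\subseteq F_j\}$. This is the greedy basis of the normal space of $G$, so $|B(G)|=d-\dim G$.

Put $S_i=\{v\in S: i\in B(v)\}$. The first formula follows. If $v\in G\subseteq F_i$ and $i\in B(v)$, then $i\in B(G)$, because every facet containing $G$ contains $v$. So a $k$-face $G$ is counted by $N_k^{F_i}(S_i)$ only if $G$ meets $S$ and $i\in B(G)$.
\end{proof}

Fix $d\ge2$ and $1\le k\le d-1$, and abbreviate
\[\Psi=\Psi^d_k,\qquad\psi=\Psi^{d-1}_k,\qquad\psi^-=\Psi^{d-1}_{k-1},\qquad\rho=\rho(d,k).\]
For integers $0\le a\le d+1$ put
\[X(a)=\sum_{j<a}\binom{d-j}k,\qquad Y(a)=\sum_{j<a}\binom jk,\]
and extend both functions to $[0,d+1]$ by linear interpolation. Note that $X$ is concave.

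Let $n^*=(\delta+1)(d+1-\delta)$ be the last node. Any $n\in[d+1,n^*]$ can be written as
\[n=(1-\tau)\,s(d+2-s)+\tau\,(s+1)(d+1-s),\]
with an integer $1\le s\le\delta$ and $0\le\tau\le1$. We call $p=s+\tau$ and $q=d+2-p$ the {\bf parameters} of $n$. They satisfy $p\le q$ and $n\le pq$.

\begin{lemma}\label{lem:num}
Let $n\in[d+1,n^*]$ have parameters $p,q$. Then
\begin{itemize}
\item[(i)] $\Psi(n)=\psi(n-p)+X(p)=\psi(n-q)+X(q)=\psi(n-p)+\psi^-(n-p)+Y(p)$;
\item[(ii)] if $n>q$, then $\;(d-k)\dfrac{\Psi(n)}{n}\le d\,\dfrac{\psi(n-q)}{n-q}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose first that $p$ is an integer, so $n=pq$. The three identities come from removing the last column, the last row, or the first column of the double sum $R_k(p,q)$. The third also uses Pascal's rule. As $\tau$ runs over $[0,1]$, each of $n-p$ and $n-q$ moves linearly between two consecutive (or equal) nodes of $\psi$. So all terms are linear in $\tau$, and (i) follows.

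(ii) By concavity, there is a linear function $\alpha+\beta b\ge\psi(b)$ with equality at $b=n-q$. Here $\alpha\ge\psi(0)=0$. For integers $p',q'\ge1$ with sum $d+2$, counting incidences between $k$-faces and facets of $\Delta^{p'-1}\times\Delta^{q'-1}$ gives
\[(d-k)\Psi(p'q')=q'\,\psi\big(p'(q'-1)\big)+p'\,\psi\big((p'-1)q'\big)\le(d+2)\alpha+\beta d\,p'q'.\]
By interpolation, $(d-k)\Psi(n)\le(d+2)\alpha+\beta dn$. Since $n\le pq\le q(d+2)/2$, we have $d+2\le dn/(n-q)$. This gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We induct on $d$. Put $n=|S|$. The case $k=0$ is trivial. If $n\le d+1$, then Lemma \ref{lem:count}(i) gives $N_k(S)\ge X(n)\ge nX(d+1)/(d+1)=\Psi^d_k(n)$. This covers $d=1$. If $k=d\ge2$, then $\Psi^d_d\le1$. So assume that $d\ge2$, $1\le k\le d-1$, and $n>d+1$.

Let $n_0=\min(n,n^*)$ have parameters $p,q$. Then
\[\Psi(n)=\Psi(n_0)+\rho\,(n-n_0).\]
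For a facet $F$ write $b=|S\cap F|$ and $a=n-b$. One of the following three cases occurs. This is clear if $n=n_0$. If $n>n_0$, then $p=\delta+1$, and $n_0-p$ and $n_0-q$ are integers that differ by at most one.

\medskip\noindent{\bf Case 1:} Some facet $F$ has $b\ge n_0-p$.

Order the vertices of $P$ by a generic linear functional for which the vertices of $F$ come last. Let $v_0<\dots<v_{a-1}$ be the points of $S\setminus F$. Let $x_j$ be the largest dimension of a face that contains $v_j$ and none of $v_0,\dots,v_{j-1}$. Then $x_j\ge d-j$ by Lemma \ref{lem:count}(i). By induction and Lemma \ref{lem:count}(ii),
\begin{equation}\label{eq:fwd}
N_k(S)\ge\psi(b)+\sum_{j<a}\binom{x_j}k .
\end{equation}
By Lemma \ref{lem:updown}, $v_j$ is the last vertex of a face of dimension at least $d-x_j$. That face is disjoint from $F$. So induction and Lemma \ref{lem:count}(iii) give
\begin{equation}\label{eq:rev}
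N_k(S)\ge\psi(b)+\psi^-(b)+\sum_{j<a}\binom{d-x_j}k .
\end{equation}

For a weight $\theta\in[0,\frac12]$, to be chosen below, put
\[\chi=\psi+(1-\theta)\psi^-,\qquad g(x)=\theta\binom xk+(1-\theta)\binom{d-x}k,\qquad Z=\theta X+(1-\theta)Y.\]
The function $g$ is convex on $\{0,\dots,d\}$, and $Z$ has slope $g(d-j)$ on $[j,j+1]$. Averaging \eqref{eq:fwd} and \eqref{eq:rev}, and using Lemma \ref{lem:num}(i), we get
\begin{equation}\label{eq:avg}
N_k(S)\ge\chi(b)+\sum_{j<a}g(x_j)\qquad\text{and}\qquad\Psi(n_0)=\chi(n_0-p)+Z(p).
\end{equation}
Every slope of $\chi$ is at least
\begin{equation}\label{eq:slope}
\begin{aligned}
\rho(d-1,k)+(1-\theta)\rho(d-1,k-1)&=\rho+\frac12\left[(1-\theta)\binom{\delta}{k-1}-\theta\binom{\lceil d/2\rceil-1}{k-1}\right]\\
&\ge\rho+\Big(\frac12-\theta\Big)\binom\delta{k-1}.
\end{aligned}
\end{equation}
Hence $\chi(b)\ge\chi(n_0-p)+\rho\,(b-n_0+p)$. By \eqref{eq:avg}, it remains to choose $\theta$ so that
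\begin{equation}\label{eq:claim}
\sum_{j<a}g(x_j)\ge Z(p)+\rho\,(a-p).
\end{equation}
Note that either $a\le p$ or $p=\delta+1$.

If $a>\delta$, then $p=\delta+1$, and we take $\theta=\frac12$. Now $g\ge\rho$ everywhere, and $g$ is nondecreasing for $x\ge d-\delta$. Thus $g(x_j)\ge g(d-j)$ for $j\le\delta$, and \eqref{eq:claim} follows.

If $a\le\delta$, then $a\le p$. Take $\theta=0$ if $a<k$. Otherwise define $\theta$ by
\[\theta\binom{d-a}{k-1}=(1-\theta)\binom{a-1}{k-1}.\]
Then $\theta\le\frac12$, because $a-1<d-a$. When $a\ge1$, either choice gives $g(d-a+1)=g(d-a)$. So $g$ is nondecreasing for $x\ge d-a$ and nonincreasing for $x\le d-a$; this also holds when $a=0$. The first property gives $\sum_{j<a}g(x_j)\ge Z(a)$. The second gives
\[g(d-j)\le g(d-\delta)\le\rho\qquad\text{for } a\le j\le\delta,\]
so $Z(p)\le Z(a)+\rho\,(p-a)$. This proves \eqref{eq:claim}.

\medskip\noindent{\bf Case 2:} $n=n_0$, and some facet $F$ has $p\le a\le q$.

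By induction and Lemma \ref{lem:count},
\begin{equation}\label{eq:case2}
N_k(S)\ge\psi(n-a)+N_k(S\setminus F)\ge\psi(n-a)+X(a).
\end{equation}
The right side is concave in $a$. By Lemma \ref{lem:num}(i), it equals $\Psi(n)$ at $a=p$ and at $a=q$. Hence it is at least $\Psi(n)$.

\medskip\noindent{\bf Case 3:} Every facet has $b\le n_0-q$.

Some facet meets $S$, so $n_0>q$. Take the sets $S_i$ of Lemma \ref{lem:double}. The ratios $\psi(b)/b$ and $\Psi(n)/n$ are nonincreasing. So induction and Lemma \ref{lem:num}(ii) give
\begin{equation}\label{eq:case3}
(d-k)N_k(S)\ge\sum_i\psi(|S_i|)\ge dn\,\frac{\psi(n_0-q)}{n_0-q}\ge(d-k)\,n\,\frac{\Psi(n_0)}{n_0}\ge(d-k)\Psi(n).
\end{equation}
The theorem follows.
\end{proof}

\section{The cases of equality}

For $k=1$, equality in \eqref{eq:product} holds exactly for the simple polytopes with $pq$ vertices. For $k\ge q-1$ the bound equals $\binom{d+2}{k+2}$, so it is shared by all more balanced products. For the remaining values of $k$ the minimizer is unique.

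\begin{theorem}\label{thm:equality}
Let $2\le p\le q$ and $p+q=d+2$, and let $P$ be a $d$-polytope with at least $pq$ vertices. If $f_k(P)=R_k(p,q)$ for some $2\le k\le q-2$, then $P$ is combinatorially equivalent to $\Delta^{p-1}\times\Delta^{q-1}$.
\end{theorem}

\begin{proof}
Since $k\le q-2$, the slope of $\Psi$ immediately to the right of $pq$ is positive. So $n=f_0(P)=pq$. We follow the proof of Theorem \ref{thm:main}, with $S$ the set of all vertices.

We first show that no facet misses $a<p$ vertices. Such a facet falls under Case 1 with $a\le\delta$ and $b>n-p$. Moreover $\theta<\frac12$, because $k\ge2$. If $k\le\delta+1$, then all slopes of $\chi$ exceed $\rho$, by \eqref{eq:slope}. If $k>\delta+1$, then $\rho=0$. In that case the slope of $\psi^-$ immediately to the right of $n-p$ is the average of $\binom x{k-1}$ over $p\le x\le q-3$, which is positive. Either way $\chi(b)>\chi(n-p)+\rho\,(b-n+p)$. This gives $f_k(P)>\Psi(n)$, a contradiction. In particular, $P$ is not a pyramid.

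Next, suppose that every facet misses more than $q$ vertices. Facets have at least $d$ vertices, so $n-q>d$. The slopes of $\psi$ on the two sides of the node $d$ are $\binom d{k+1}/d$ and $\binom{d-1}{k+1}/(d-2)$, and they differ because $k\ge2$. Hence $\psi(b)/b>\psi(n-q)/(n-q)$ for $0<b<n-q$. The second inequality in \eqref{eq:case3} is then strict, again a contradiction.

So some facet $F$ misses a set $A$ of $a$ vertices with $p\le a\le q$, and \eqref{eq:case2} forces $N_k(A)=X(a)$. The count in Lemma \ref{lem:count}(i) is therefore tight for every ordering of $A$. Putting $v\in A$ first shows that $v$ lies in exactly $\binom dk$ $k$-faces, so $v$ is a simple vertex. Putting $u\in A$ second shows that exactly $\binom{d-1}{k-1}$ $k$-faces contain both $u$ and $v$. That number is also $\binom{d-j}{k-j}$, where $j$ is the dimension of the smallest face containing $u$ and $v$. Hence $j=1$. Thus $A$ consists of pairwise adjacent simple vertices.

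Fix $v\in A$. Each $u\in A\setminus\{v\}$ lies in exactly one facet that misses $v$. This facet contains all other neighbors of $u$, and hence all of $A\setminus\{v\}$. So it does not depend on $u$, and exactly $d+1$ facets meet $A$. Every facet other than $F$ meets $A$, so $P$ has $d+2$ facets. As $P$ is not a pyramid, it is a product of two simplices, and its dimension and number of vertices determine the factors.
\end{proof}

\section{Concluding remarks}

Corollary \ref{cor:product} suggests a stronger statement. Let $C^*(m,d)$ be the dual of the cyclic $d$-polytope with $m$ vertices. Does $f_0(P)\ge f_0(C^*(m,d))$ imply $f_k(P)\ge f_k(C^*(m,d))$ for all $k$? In dual form, this belongs to Kalai's generalized upper bound conjecture \cite{Kal}, and it is known for simple $P$; see \cite{Bjo}. Since $C^*(d+2,d)$ is the most balanced product of two simplices, Corollary \ref{cor:product} answers the question for $m=d+2$. We have not been able to prove it for $m\ge d+3$.

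We do not claim that Theorem \ref{thm:main} is sharp between nodes. For $pq\le n\le(p+1)(q-1)$, comparison with $\Delta^p\times\Delta^{q-2}$ shows that it determines the minimum of $f_k$ over $d$-polytopes with at least $n$ vertices to within $\binom{d+1-p}{k+1}$. The exact minimizers conjectured in \cite{PW} for $3d\le n\le4d-4$ and at least $d+3$ facets remain open.

Finally, Theorem \ref{thm:main} does not extend to normal pseudomanifolds. The dual of the six-vertex triangulation of $\mathbb{RP}^2$ is strongly regular and has $f$-vector $(10,15,6)$, whereas $\Psi^3_2(10)=7$. This example lies beyond the last node. We do not know whether Corollary \ref{cor:product} holds for all strongly regular normal pseudomanifolds.

\end{document}
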